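# Persistent correlations of photons scattered from a trapped interacting Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photons scattered from a harmonically trapped Bose gas are bunched at delays that are multiples of half the trap period. We determine the heights of these revivals in the limit of large recoil, for bounded pair potentials of any strength and at any temperature. In thermal equilibrium the mean height is at least the square of the condensate fraction, up to an explicit finite-size correction. For generic traps it is also bounded above by the condensate fraction of the populated energy eigenstates. For a weakly depleted condensate the revivals decay only over a number of periods proportional to the recoil momentum, and we obtain the decay law in closed form.

## I. Introduction

Light scattering has become a quantitative probe of quantum statistics. Bosonic stimulation of the scattering rate has been observed [1], as has its modification by interactions [2,3], and photon coincidences have been used to read out number fluctuations of interacting excitons [4]. Here we show that delayed coincidences probe the off-diagonal long-range order of a trapped gas.

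Saito and Ueda [5] found that the second-order coherence $g^{(2)}$ of light scattered from an ideal trapped condensate has peaks that recur every half period of the trap. Treating the interaction in the Bogoliubov approximation at zero temperature, they found numerically that successive peaks decay. Revivals of density correlations have since been calculated for ideal thermal gases [6,7]. Diffraction echoes have been observed in a trapped Fermi gas [8], and the mean-field loss of contrast in free-oscillation interferometers has been analyzed [9]. The one-body density matrix is accessible through the impulse approximation [10], which concerns times much shorter than the trap period, and through homodyne or matter-wave protocols [11,12]. To our knowledge, the photon revivals have not been determined beyond weak coupling, and their relation to Bose-Einstein condensation (BEC) has not been established.

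We address both questions starting from the $N$-body Schrödinger equation. At large recoil the height of a revival equals the expectation value of the operator that exchanges the recoiling atom with an atom of the gas. It follows that the equal-time peak, and all the revivals of an ideal gas in a purely harmonic trap, occur with or without a condensate. With interactions the situation is different: a condensate protects the revivals at any coupling, and in a generic trap they cannot persist without condensed eigenstates.

Section II defines the model. Section III derives the large-recoil formula, Eq. (15). Section IV relates the revivals to the condensate fraction, Eqs. (24), (25) and (28). Section V gives their decay law, Eq. (29), and Sec. VI summarizes the results and their limitations.

## II. Formulation of the problem

We measure lengths in units of $d=(\hbar/m\omega)^{1/2}$ and set $\hbar=m=\omega=1$, where $\omega$ is the trap frequency. The motion of $N\ge2$ bosons is governed by

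$$
H=\sum_{j=1}^N\left[h_j+W(\mathbf R_j)\right]+\sum_{i<j}v(\mathbf R_i-\mathbf R_j),\qquad h=\tfrac12(\mathbf P^2+\mathbf R^2-3). \tag{1}
$$

Here $W$ is an optional localized deformation of the trap, such as a dimple; the trap of Ref. [5] has $W=0$. The functions $v$ and $W$ are real and even, and satisfy

$$
|v(\mathbf R)|+|W(\mathbf R)|\le \text{const}\times(1+R)^{-2}. \tag{2}
$$

Their signs and strengths are arbitrary.

For weak, far-detuned light the scattered field is a c-number times $\mathcal D(\mathbf q)=\sum_j e^{i\mathbf q\cdot\mathbf R_j}$, where $\mathbf q$ is the momentum transfer [5]. For a delay $t\ge0$ we therefore have

$$
g^{(2)}(\mathbf q_1,\mathbf q_2;t)=\frac{\big\langle\|\mathcal D(\mathbf q_2)e^{-iHt}\mathcal D(\mathbf q_1)\Psi\|^2\big\rangle}{\big\langle\|\mathcal D(\mathbf q_1)\Psi\|^2\big\rangle\big\langle\|\mathcal D(\mathbf q_2)\Psi\|^2\big\rangle}. \tag{3}
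$$

The brackets average over the eigenvectors $\Psi$ of a stationary density matrix $\varrho$. We put $\mathbf q_1=\mathbf q=q\mathbf e$ and $\mathbf q_2=\pm\mathbf q$, and let $q\to\infty$ with the unit vector $\mathbf e$ and the gas held fixed. The upper sign corresponds to two photons detected in the same direction.

To follow the recoil we single out atom 1, and work with wave functions that are symmetric in the other $N-1$ atoms. Let $H'$ be the Hamiltonian (1) of those atoms, and write

$$
H=H_0+V,\qquad H_0=h_1+H',\qquad V=W(\mathbf R_1)+\sum_{j\ge2}v(\mathbf R_1-\mathbf R_j). \tag{4}
$$

Let $\mathcal P$ invert all coordinates and $\mathcal P'$ those of atoms $2,\dots,N$. Since $e^{-i\pi h}$ is the inversion of one atom,

$$
F\equiv\mathcal Pe^{-i\pi H_0}=1\otimes U,\qquad U=\mathcal P'e^{-i\pi H'}. \tag{5}
$$

The spectrum of $H'$ is discrete, so $F$ has a complete set of eigenprojections $Q_\lambda$, with $|\lambda|=1$.

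Finally, let $V(z)$ denote $V$ with $\mathbf R_1$ replaced by $\mathbf R_1+z\mathbf e$, and define

$$
\Theta=\int_{-\infty}^{\infty}V(z)\,dz,\qquad \bar\Theta=\sum_\lambda Q_\lambda\Theta Q_\lambda. \tag{6}
$$

Both operators are bounded, by Eq. (2). Physically, $\Theta/q$ is the phase acquired by the recoiling atom in one passage through the gas.

## III. Second-order coherence at large recoil

We first follow one recoiling atom over a number of passages of order $q$. The argument combines the high-velocity method of Enss and Weder [13] with the averaging technique of Kurtz [14].

The operator $\Lambda=\mathcal Pe^{-i\pi H}$ satisfies

$$
\Lambda^ne^{i\mathbf q\cdot\mathbf R_1}=e^{i\mathbf q\cdot\mathbf R_1}F_q^{\,n},\qquad F_q\equiv e^{-i\mathbf q\cdot\mathbf R_1}\Lambda e^{i\mathbf q\cdot\mathbf R_1}. \tag{7}
$$

We pass to the frame of the classical orbit by means of

$$
T(t)=\exp[i\mathbf q\cdot(\mathbf R_1\cos t-\mathbf P_1\sin t)]=e^{-iH_0t}e^{i\mathbf q\cdot\mathbf R_1}e^{iH_0t}.
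$$

The unitary operator $K_q(t,t')=T^\dagger(t)e^{-iH(t-t')}T(t')$ gives $F_q=\mathcal PK_q(\pi,0)$, and Duhamel's formula reads

$$
K_q(t,t')=e^{-iH_0(t-t')}-i\int_{t'}^tK_q(t,\tau)V(q\sin\tau)e^{-iH_0(\tau-t')}d\tau . \tag{8}
$$

Let $\chi$ be in the domain of $H_0$. Because $H_0$ differs from an oscillator Hamiltonian by a bounded operator, $\|\sum_jR_j^2e^{-iH_0\tau}\chi\|$ is bounded uniformly in $\tau$. Equation (2) and the inequality $1+|z|\le(1+|\mathbf y+z\mathbf e|)(1+|\mathbf y|)$ then give

$$
\|V(z)e^{-iH_0\tau}\chi\|\le c_\chi(1+|z|)^{-2}. \tag{9}
$$

For $0\le t'\le t\le\pi$, the integral in Eq. (8) acting on $\chi$ thus has norm at most $\pi c_\chi/q$. Such $\chi$ are dense, so $K_q(t,t')\to e^{-iH_0(t-t')}$ on every vector, uniformly in $t$ and $t'$. In particular $F_q\to F$ strongly.

To find the first correction, we multiply the integral for $K_q(\pi,0)\chi$ by $q$ and split it at $\pi/2$. We substitute $\tau=z/q$ in the first half and $\tau=\pi-z/q$ in the second. The integrands are bounded by $c_\chi(1+2z/\pi)^{-2}$ and tend to $e^{-i\pi H_0}V(z)\chi$ and $V(z)e^{-i\pi H_0}\chi$, respectively. Dominated convergence and $\mathcal PV(z)\mathcal P=V(-z)$ yield

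$$
q(F_q-F)\chi\to-i(F\Theta_++\Theta_-F)\chi, \tag{10}
$$

where $\Theta_\pm$ are the parts of $\Theta$ from $z\gtrless0$.

Now suppose in addition that $F\chi=\lambda\chi$, and put $A_q=q(\lambda^*F_q-1)$. By Eq. (10), $A_q\chi$ tends to a vector $y$ with $Q_\lambda y=-i\bar\Theta\chi$. The remainder $(1-Q_\lambda)y$ lies in the closure of the range of $\lambda^*F-1$. For any fixed vector $\eta$,

$$
A_q(\chi+\eta/q)\to y+(\lambda^*F-1)\eta,
$$

so $\eta$ can be chosen to cancel this remainder to any accuracy. Improving the accuracy slowly as $q$ grows, we obtain vectors with

$$
\chi_q\to\chi,\qquad A_q\chi_q\to-i\bar\Theta\chi. \tag{11}
$$

The $\chi$ considered so far are dense in the range of $Q_\lambda$, and $\bar\Theta$ is bounded. A diagonal argument therefore extends Eq. (11) to the whole range.

We apply Eq. (11) to $\chi^{(k)}=(-i\bar\Theta)^k\chi$ for $k\le M$, and form $y_q(s)=\sum_{k\le M}s^k\chi_q^{(k)}/k!$. Uniformly on any interval $0\le s\le s_0$,

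$$
q\left[\lambda^*F_qy_q(s)-y_q(s+1/q)\right]\to s^M\chi^{(M+1)}/M!. \tag{12}
$$

Since $F_q$ is unitary, the errors of $n\le s_0q$ successive steps add up to at most $s_0^{M+1}\|\Theta\|^{M+1}\|\chi\|/M!+o(1)$. Letting $q\to\infty$ and then $M\to\infty$ gives

$$
\sup_{0\le n\le s_0q}\left\|F_q^{\,n}\chi-F^ne^{-i(n/q)\bar\Theta}\chi\right\|\to0. \tag{13}
$$

The eigenvectors of $F$ are complete, so Eq. (13) holds for every $\chi$.

We now evaluate Eq. (3) at $t=n\pi$. Let $\Pi_{ij}$ exchange atoms $i$ and $j$, and set

$$
s=n/q,\qquad \Phi_1=F^ne^{-is\bar\Theta}\Psi,\qquad \Phi_j=\Pi_{1j}\Phi_1 .
$$

Writing $(-1)^n\mathbf q_2=\sigma\mathbf q$ with $\sigma=\pm1$, we find from Eqs. (7) and (13) that

$$
\mathcal P^n\mathcal D(\mathbf q_2)e^{-in\pi H}\mathcal D(\mathbf q)\Psi=\sum_{j,k}e^{i\mathbf q\cdot(\mathbf R_j+\sigma\mathbf R_k)}\Phi_j+o(1). \tag{14}
$$

Terms with different plane waves become orthogonal by the Riemann-Lebesgue lemma. This is uniform in $n\le s_0q$, because $F$ has pure point spectrum and the vectors $\Phi_1$ therefore range over a precompact set.

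All overlaps $\langle\Phi_j|\Phi_k\rangle$ with $j\ne k$ equal the real number $X=\langle\Phi_1|\Pi_{12}|\Phi_1\rangle$. The squared norm of Eq. (14) is then, up to $o(1)$,

$$
N+\sum_{j<k}\|\Phi_j+\Phi_k\|^2\quad(\sigma=+1),\qquad N(N-1)+\Big\|\sum_j\Phi_j\Big\|^2\quad(\sigma=-1).
$$

Both expressions equal $N^2+N(N-1)X$. Each factor in the denominator of Eq. (3) tends to $N$. Averaging over $\Psi$ by dominated convergence, we arrive at

$$
\boxed{\;g^{(2)}(\mathbf q,\pm\mathbf q;n\pi)=1+\Big(1-\frac1N\Big)X(n,n/q)+o(1)\;} \tag{15}
$$

uniformly for $0\le n\le s_0q$ with any fixed $s_0$, where

$$
X(n,s)=\mathrm{Tr}\left[\Pi_{12}F^ne^{-is\bar\Theta}\varrho\,e^{is\bar\Theta}F^{-n}\right]. \tag{16}
$$

The interaction within the gas enters Eq. (16) to all orders through $F$.

At a fixed delay $t$ that is not a multiple of $\pi$, Eqs. (8) and (9) give $N^2$ terms of unit norm. Their displacements in phase space differ by amounts proportional to $q$, so they become orthogonal and $g^{(2)}\to1$. The second term of Eq. (15) is thus the height of the revival above the background.

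The shape of the peak follows in the same way. Take $t=n\pi+\zeta/q$ and $(-1)^n\mathbf q_2=\sigma\mathbf q+\mathbf k$, with $\zeta$ and $\mathbf k$ fixed. The extra time translates the recoiling atom by $\zeta\mathbf e$, and the two norms above keep their form with $\Phi_1$ replaced by $e^{-i\sigma\mathbf k\cdot\mathbf R_1}e^{-i\zeta\mathbf e\cdot\mathbf P_1}\Phi_1$. For the ideal condensate this gives $X=e^{-(k^2+\zeta^2)/2}$, in agreement with the large-angle result of Ref. [5].

Equation (16) can be read as a swap test [15]. The first photon removes an atom, and the trap stores its wave function while the other atoms evolve. The second photon compares the returning atom with those of the gas.

Two cases are immediate. First, $X(0,0)=1$ in every state. Second, for $v=W=0$ we have $F=1$ and $\Theta=0$, so every revival reaches $2-1/N$ at any temperature. Neither feature is a signature of BEC, contrary to the interpretation offered in Ref. [5].

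## IV. Revivals and the condensate fraction

Since $|X(n,s)-X(n,0)|\le2s\|\Theta\|$, the revivals with $n\ll q/\|\Theta\|$ are described by $X_n\equiv X(n,0)$. This sequence is almost periodic. A bar over a sequence will denote its mean over $n$, taken after $q\to\infty$.

The operator $S=N^{-1}\sum_j\Pi_{1j}$, with $\Pi_{11}=1$, projects onto the totally symmetric states. We introduce

$$
Y_n=\|SF^n\varrho^{1/2}\|_2^2=\frac1N+\Big(1-\frac1N\Big)X_n, \tag{17}
$$

where $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

Let $\varrho=\varrho_N$ be the canonical Gibbs state or the ground state, and let $\varrho_{N-1}$ be its counterpart for $H'$. Complex conjugation fixes $\varrho$ and $S$ and inverts $F$, so $Y_{-n}=Y_n$. Using $\varrho^{1/2}=S\varrho^{1/2}$ and the Schwarz inequality, we have

$$
J_n\equiv\mathrm{Tr}(\varrho^{1/2}F^n\varrho^{1/2}F^{-n})=\mathrm{Tr}\left[(\varrho^{1/2}F^nS)(\varrho^{1/2}F^{-n}S)\right]\le\sqrt{Y_{-n}Y_n}=Y_n .
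$$

The quantity $J_n$ is an autocorrelation function, so it can be bounded by projecting onto a conserved operator, as in Mazur's inequality [16]. For any normalized orbital $\phi$, the operator $B=|\phi\rangle\langle\phi|\otimes\varrho_{N-1}^{1/2}$ commutes with $F$ and has $\|B\|_2=1$. Its overlap with $\varrho^{1/2}$ is

$$
\kappa_N=\mathrm{Tr}(B\varrho^{1/2})=\frac1N\mathrm{Tr}\big(\varrho_{N-1}^{1/2}\,a\,\varrho_N^{1/2}a^\dagger\big), \tag{18}
$$

where $a$ annihilates an atom in $\phi$.

Put $L=\varrho^{1/2}-\kappa_NB$, so that $\|L\|_2^2=1-\kappa_N^2$ and $J_n=\kappa_N^2+\mathrm{Tr}(LF^nLF^{-n})$. The last term is at least $-\|L\|_2^2$, and its mean is nonnegative by the mean ergodic theorem. Hence

$$
\bar Y\ge\kappa_N^2,\qquad Y_n\ge2\kappa_N^2-1\quad\text{for all }n. \tag{19}
$$

To convert $\kappa_N$ into a condensate fraction, we consider the grand-canonical state

$$
\Gamma\propto e^{-\beta K},\qquad K=H-\mu\hat N,
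$$

with number distribution $P_N$. We assume that the partition function converges in a neighborhood of $\mu$. All moments of $\hat N$ are then finite, and the limit $q\to\infty$ may be taken term by term in the numerator and denominator of Eq. (3). The background becomes $\langle\hat N^2\rangle/\langle\hat N\rangle^2$, and the height of the $n$th revival above it is

$$
\mathcal H_n=\frac{\sum_NP_NN^2Y_n^{(N)}-\langle\hat N\rangle}{\langle\hat N\rangle^2}. \tag{20}
$$

Here $Y_n^{(1)}=1$, which also obeys Eq. (19).

By the Schwarz inequality,

$$
G\equiv\mathrm{Tr}(\Gamma^{1/2}a\Gamma^{1/2}a^\dagger)=\sum_N\sqrt{P_NP_{N-1}}\,N\kappa_N\le\Big(\sum_NP_NN^2\kappa_N^2\Big)^{1/2}. \tag{21}
$$

It remains to compare $G$ with $N_0=\langle a^\dagger a\rangle$. Their difference is essentially the Wigner-Yanase skew information [17].

Let $p_l$ be the eigenvalues of $\Gamma$. The inequality $\tanh u\le u$ for $u\ge0$ implies $(\sqrt p-\sqrt{p'})^2\le\frac14(p-p')\ln(p/p')$. Therefore

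$$
2N_0+1-2G=\sum_{l,m}|\langle m|a|l\rangle|^2(\sqrt{p_l}-\sqrt{p_m})^2\le\frac{\beta C}{4},\qquad C\equiv\langle[a,[K,a^\dagger]]\rangle. \tag{22}
$$

For an orbital of finite energy, the double commutator consists of a one-body term, a direct term and an exchange term. Let $\nu(\mathbf R)$ be the atomic density and $\psi$ the field operator. Bounding the exchange term with $|\langle\psi^\dagger(\mathbf R)\psi(\mathbf R')\rangle|^2\le\nu(\mathbf R)\nu(\mathbf R')$ gives

$$
0\le C\le\langle\phi|h+W-\mu|\phi\rangle+2\iint|\phi(\mathbf R)|^2|v(\mathbf R-\mathbf R')|\,\nu(\mathbf R')\,d\mathbf R\,d\mathbf R'. \tag{23}
$$

Thus $C$ is a single-particle energy and is not extensive.

Equation (22) implies $G^2\ge N_0^2-N_0\beta C/4$. We take $\phi$ to be the most occupied natural orbital, so that $f=N_0/\langle\hat N\rangle$ is the Penrose-Onsager condensate fraction [18]. Combining Eqs. (19)–(22), we obtain

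$$
\boxed{\;\bar{\mathcal H}\ge f^2-\frac{1+\beta C/4}{\langle\hat N\rangle}\;} \tag{24}
$$

and, for every $n$,

$$
\mathcal H_n\ge2f^2-1-\frac{\mathrm{Var}\,\hat N}{\langle\hat N\rangle^2}-\frac{1+\beta C/2}{\langle\hat N\rangle}. \tag{25}
$$

These inequalities hold at any coupling and temperature. The correction in Eq. (24) is negligible for a large gas with $k_BT\gg C/\langle\hat N\rangle$. In that case the mean height is at least $f^2$, however strong the interaction is. If the number fluctuations are small and $f>1/\sqrt2$, not a single revival is missing.

At zero temperature we work at fixed $N$. Let $\Psi$ and $\Psi'$ be the ground states of $H$ and $H'$, which are unique, positive and even. The partial overlap $\langle\Psi'|\Psi\rangle=\sqrt Z\,\phi_0$ defines a normalized orbital $\phi_0$ and a weight $Z$. With $\phi=\phi_0$ we have $\kappa_N=Z$, so Eq. (19) gives $\bar Y\ge Z^2$.

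The weight $Z$ is related to $f$ by a standard double-commutator argument [19]. Suppose that the ground-state energies satisfy $E_{N+1}+E_{N-1}\ge2E_N$. Choose $\mu=E_N-E_{N-1}$, let $K\Psi=K_0\Psi$, and let $a$ again refer to the most occupied orbital. Then

$$
C=\langle a(K-K_0)a^\dagger\rangle+\langle a^\dagger(K-K_0)a\rangle.
$$

The first term is nonnegative. The second is at least $\Delta(Nf-NZ)$, where $\Delta$ is the excitation gap of $H'$. Consequently

$$
\bar Y\ge Z^2,\qquad Z\ge f-\frac{C}{N\Delta}. \tag{26}
$$

We next ask whether persistent revivals require a condensate. Some hypothesis is needed, as the ideal harmonic gas shows. Assume that the eigenvalues of $U$ are nondegenerate, and denote its eigenvectors, which are eigenstates of $H'$, by $|m\rangle$. We use the following notation:

- $\gamma_m$ is the unit-trace one-body density matrix of $|m\rangle$, and $f_m=\|\gamma_m\|$ is its condensate fraction.
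- $r_m=\langle m|\varrho|m\rangle$ is an operator on atom 1, and $w_m=\mathrm{Tr}\,r_m$ is the probability that the gas is left in $|m\rangle$.
- $\gamma=\sum_mr_m$ is the one-body density matrix of $\varrho$.

The mean over $n$ removes all terms off-diagonal in $m$. Moreover, $\bar\Theta$ acts in the $m$th block as multiplication by $\Theta_m(\mathbf R_1)=\langle m|\Theta|m\rangle$. For any stationary state we thus find

$$
\bar X(s)=\sum_m\mathrm{Tr}\left(\gamma_me^{-is\Theta_m}r_me^{is\Theta_m}\right). \tag{27}
$$

It follows at once that

$$
\boxed{\;\bar X(s)\le\sum_mw_mf_m,\qquad \left|\bar X(0)-\mathrm{Tr}\,\gamma^2\right|\le\sum_mw_m\|\gamma_m-\gamma\|\;} \tag{28}
$$

The first inequality is the desired converse. The second shows that the mean height is the purity of $\gamma$ whenever the populated eigenstates share their one-body density matrix. With a single macroscopically occupied orbital this purity is $f^2$ to leading order, and the lower bound is then saturated.

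The nondegeneracy assumption fails for $W=0$ and $N\ge2$, because of the center-of-mass oscillation. It is nevertheless generic, in the following sense. Consider the Banach space of even continuous $W$ with $(1+R)^2W\to0$ at infinity, normed by $\sup(1+R)^2|W|$. *There is a dense $G_\delta$ set of $W$ such that, for every $v$ obeying Eq. (2) and every $N$, the operator $U$ for the interaction $gv$ is nondegenerate for all but countably many real $g$.* Related one-body statements are known in control theory [20]; we give a direct proof.

Let $e_1\le e_2\le\cdots$ be the eigenvalues of $h+W$. For a nonzero, finitely supported integer sequence $c_i$ and an integer $k$, the condition $\sum c_ie_i\ne k$ defines an open set of $W$. We show that this set is dense.

First, any degenerate level can be split. Two of its orthonormal real eigenfunctions, chosen with definite parity, have different squares by unique continuation. A small even bump therefore gives them different first-order shifts. If $\sum c_ie_i=k$ held on an open set, that set would thus contain a smooth, compactly supported $W$ for which the levels involved are simple. First-order perturbation theory would then require $\sum c_i\varphi_i^2\equiv0$, where $\varphi_i$ are the real eigenfunctions.

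Outside the support of $W$, every nonzero partial wave of $\varphi_i$ solves a radial oscillator equation and is asymptotic to a nonzero multiple of $R^{e_i}e^{-R^2/2}$. At least one such wave exists, by unique continuation. Conversely, the maximum principle bounds $|\varphi_i|$ at large $R$ by a multiple of the decaying s-wave solution. The angular average of $\varphi_i^2$ therefore lies between two positive multiples of $R^{2e_i}e^{-R^2}$. The highest level with $c_i\neq0$ dominates the sum, which is a contradiction.

By Baire's theorem, all the conditions $\sum c_ie_i\ne k$ hold simultaneously on a dense $G_\delta$ set. For such $W$, no two levels of $H'$ differ by an integer at $g=0$. The interaction is bounded and the resolvent is compact, so the levels can be labeled as real-analytic functions $E_m(g)$ on the whole real line (Ref. [21], Theorem VII.3.9). Each function $E_m(g)-E_{m'}(g)-k$ with $m\ne m'$ is nonzero at $g=0$, and hence has countably many zeros. Away from these zeros $U^2=e^{-2\pi iH'}$ is nondegenerate, and so is $U$. This proves the assertion.

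## V. Decay of the revivals at finite recoil

We now take $n$ of order $q$ and consider the ground state. Let

$$
\Theta_0(\mathbf R)=\langle\Psi'|\Theta|\Psi'\rangle=\int dz\,(W+v*\nu')(\mathbf R+z\mathbf e),
$$

where $\nu'$ is the density of $\Psi'$. Define $\delta=\sup_{\mathbf R_1}\|(\Theta-\Theta_0)\Psi'\|$, the largest rms fluctuation of the line-integrated potential. If the eigenvalue $\lambda$ of $U$ on $\Psi'$ is nondegenerate, $\delta$ may be replaced by zero in what follows.

Replacing $\Psi$ by $\phi_0\otimes\Psi'$ changes Eq. (16) by at most $2\sqrt{1-Z}$. For any orbital $u$ we have

$$
(\bar\Theta-\Theta_0)\,u\otimes\Psi'=Q_\lambda(\Theta-\Theta_0)\,u\otimes\Psi',
$$

and the norm of this vector is at most $\delta\|u\|$. By Duhamel's formula, replacing $\bar\Theta$ by $\Theta_0$ changes Eq. (16) by at most a further $2s\delta$. The operator $F^n$ then contributes only a phase. We are left with $\langle u|\gamma'|u\rangle$, where $u=e^{-is\Theta_0}\phi_0$ and $\gamma'$ is the one-body density matrix of $\Psi'$.

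Since $S\Psi=\Psi$, we also have

$$
Z\le\|S(\phi_0\otimes\Psi')\|^2=\frac1N+\Big(1-\frac1N\Big)\langle\phi_0|\gamma'|\phi_0\rangle .
$$

This gives

$$
\big\|\gamma'-|\phi_0\rangle\langle\phi_0|\big\|\le\big(1-\langle\phi_0|\gamma'|\phi_0\rangle\big)^{1/2}\le\sqrt{2(1-Z)}.
$$

Adding the three errors, we obtain for all $n$ and $s\ge0$

$$
\boxed{\;\left|X(n,s)-\Big|\int|\phi_0|^2e^{-is\Theta_0}\,d\mathbf R\Big|^2\right|\le4\sqrt{1-Z}+2s\delta\;} \tag{29}
$$

When the right-hand side is small, the decay is a dephasing between trajectories that cross different column densities. It depends on $n$ and $q$ only through $n/q$.

As an illustration we insert the Thomas-Fermi profile of radius $R_0$, for $W=0$ and an interaction whose range is much smaller than $R_0$. At a distance $b$ from the axis, $\Theta_0=\frac43\mu R_0x$ with $x=(1-b^2/R_0^2)^{3/2}$. Under the weight $|\phi_0|^2$, the variable $x$ has probability density $\frac53x^{2/3}$ on $[0,1]$. The main term of Eq. (29) becomes

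$$
\left|\frac53\int_0^1x^{2/3}e^{-i\xi x}dx\right|^2=\left|{}_1F_1\!\left(\tfrac53;\tfrac83;-i\xi\right)\right|^2,\qquad \xi=\frac{4n\mu R_0}{3\hbar u_r}. \tag{30}
$$

Here we have restored units, and $u_r=\hbar q/m$ is the recoil velocity. The expression behaves as $1-\frac{45}{704}\xi^2$ for small $\xi$ and as $25/(9\xi^2)$ for large $\xi$.

The contact interaction of Ref. [5] is outside the class (2), but it can be treated at the quasiparticle level. If the hole amplitudes are dropped from the Bogoliubov equations, the recoiling atom moves in the additional potential $2U_0N|\psi_g|^2$. Here $U_0$ is the coupling constant and $\psi_g$ the Gross-Pitaevskii wave function. Equation (13) applies to this one-body problem with $F=1$ and with that potential as $W$. Within this approximation the peak height again has the form found in Eq. (29), with $\xi$ doubled by the exchange term.

The decay reported in Ref. [5] was computed at $qd\approx2.8$, whereas backscattering of the same light gives $qd\approx21$. The $n/q$ scaling suggests that this change of geometry alone would lengthen the train of revivals by a factor of roughly eight.

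## VI. Conclusions

We have obtained the revivals of the photon correlation from a trapped Bose gas at large recoil, for any interaction strength and temperature, and over a number of periods proportional to the recoil momentum. In equilibrium their mean height is at least the square of the condensate fraction, up to the finite-size term in Eq. (24). For generic traps and couplings it is at most the mean condensate fraction of the populated eigenstates. The signature of BEC is therefore the persistence of the peaks. For a weakly depleted condensate their eventual decay is governed by the column density.

These results rest on the single-scattering expression (3) and on bounded potentials. The limit $q\to\infty$ is taken for a fixed gas, and we have not proved that it is uniform in $N$. Collisions that deflect the recoiling atom vanish in this limit. For hard-core or zero-range interactions they would cause an additional loss at each passage, which we have not treated.

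## References

[1] Y.-K. Lu, Y. Margalit, and W. Ketterle, Nat. Phys. **19**, 210 (2023).

[2] K. Konstantinou *et al.*, "Suppression and enhancement of bosonic stimulation by atomic interactions," Nature Physics.

[3] Y. Wang, Y. Fan, and B. Song, arXiv:2611.37833.

[4] E. Vandoolaeghe *et al.*, arXiv:2605.28623.

[5] H. Saito and M. Ueda, Phys. Rev. A **60**, 3990 (1999); arXiv:cond-mat/9904104.

[6] J. C. Cruz, C. N. Kumar, K. N. Pathak, and J. Bosse, arXiv:0912.2849.

[7] M. Kohnen and R. A. Nyman, arXiv:1502.05991.

[8] C. Marzok *et al.*, arXiv:0804.0532.

[9] R. P. Kafle, D. Z. Anderson, and A. A. Zozulya, arXiv:1012.4380.

[10] P. C. Hohenberg and P. M. Platzman, Phys. Rev. **152**, 198 (1966); F. Zambelli, L. Pitaevskii, D. M. Stamper-Kurn, and S. Stringari, Phys. Rev. A **61**, 063608 (2000).

[11] S. Rist and G. Morigi, arXiv:1205.4524.

[12] C. Weitenberg, L. Asteria, O. Carlsson, A. Bohrdt, and F. Grusdt, arXiv:2602.12142.

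[13] V. Enss and R. Weder, J. Math. Phys. **36**, 3902 (1995).

[14] T. G. Kurtz, J. Funct. Anal. **12**, 55 (1973). For averaging over periodic orbits, see also A. Weinstein, Duke Math. J. **44**, 883 (1977).

[15] A. K. Ekert *et al.*, Phys. Rev. Lett. **88**, 217901 (2002).

[16] P. Mazur, Physica **43**, 533 (1969).

[17] E. P. Wigner and M. M. Yanase, Proc. Natl. Acad. Sci. USA **49**, 910 (1963).

[18] O. Penrose and L. Onsager, Phys. Rev. **104**, 576 (1956).

[19] P. Horsch and W. von der Linden, Z. Phys. B **72**, 181 (1988); T. Koma and H. Tasaki, J. Stat. Phys. **76**, 745 (1994).

[20] P. Mason and M. Sigalotti, Commun. Partial Differ. Equ. **35**, 685 (2010).

[21] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed. (Springer, Berlin, 1976).
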